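# Entropy and $\ell_1$: a short proof of the Kerr–Li theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerr and Li proved that an isometric automorphism of a Banach space has positive entropy if and only if some orbit spans $\ell_1$ along a set of positive density. We give a short, self-contained proof of their full theorem, for complex scalars and without separability. The idea is to use convexity to make the entropy large *before* doing any combinatorics. The combinatorial step may then lose a factor $65^n$, and it reduces to a single recursion.

## 1. The theorem

Let $X\neq0$ be a complex Banach space and $\alpha$ an isometric automorphism of $X$. Let $B$ be the closed unit ball of $X^*$ with the weak\* topology, and define $T:B\to B$ by $Tf=f\circ\alpha$. For finite $\Omega\subset X$ put
$$\Omega_n=\Omega\cup\alpha\Omega\cup\dots\cup\alpha^{n-1}\Omega .$$
We write $[0,n)$ for $\{0,\dots,n-1\}$. The *density* of $I\subset\mathbb Z$ is $\lim_n |I\cap[-n,n]|/(2n+1)$, when the limit exists.

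Fix a linear isometry $\iota$ of $X$ into a Banach space $Y$. For finite $F\subset X$, let $\operatorname{rc}(F,\varepsilon)$ be the least $m\geq1$ for which there are linear contractions $\phi:X\to\ell_\infty^m$ and $\psi:\ell_\infty^m\to Y$ with $\|\psi\phi x-\iota x\|<\varepsilon$ for all $x\in F$. We take $\iota$ to be a *CA embedding*, meaning that such an $m$ always exists. The *CA entropy* of $\alpha$ is
$$\operatorname{hc}(\alpha)=\sup_{\Omega,\,\varepsilon}\ \limsup_{n\to\infty}\frac1n\log\operatorname{rc}(\Omega_n,\varepsilon).$$
Our proof works for any choice of CA embedding.

A family $(x_j)_{j\in I}$ is *equivalent to the $\ell_1$ basis* if $e_j\mapsto x_j$ extends to an isomorphism $\gamma$ of $\ell_1^I$ onto the closed span of the family. It is *$K$-equivalent* if moreover $\|\gamma\|\|\gamma^{-1}\|\le K$.

**Theorem** (Kerr–Li [KL05, Theorem 3.5]). *Let $Z\subset B$ be a closed $T$-invariant set such that the natural map $X\to C(Z)$ is an isomorphism onto its image. The following are equivalent.*

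1. $\operatorname{hc}(\alpha)>0$.
2. $h_{\rm top}(T)>0$.
3. $h_{\rm top}(T)=\infty$.
4. *There are $x\in X$, $K\ge1$ and $d>0$ such that, for infinitely many $n$, there is $I_n\subset[0,n)$ with $|I_n|\ge dn$ for which $(\alpha^jx)_{j\in I_n}$ is $K$-equivalent to the $\ell_1$ basis.*
5. *There are $x\in X$ and $I\subset\mathbb Z$ of positive density such that $(\alpha^jx)_{j\in I}$ is equivalent to the $\ell_1$ basis.*
6. $h_{\rm top}(T|_Z)>0$.

*Moreover, $x$ in (4) and (5) may be taken in any given total subset $\Delta$ of $X$.*

## 2. Earlier proofs, and what is new

The hard implication is (2)⇒(4). From $e^{\lambda n}$ functionals that are separated on $n$ given vectors, one must extract a fixed proportion of the vectors spanning $\ell_1$. The link between entropy and $\ell_1$ was discovered by Glasner and Weiss [GW]. The available routes that I know of are these.

* **Pajor's theorem.** Kerr and Li quote the extraction statement [KL05, Lemma 3.3] as a consequence of work of Pajor [P]. For the other implications they use type 2 constants, results of Voiculescu and Pop–Smith on $C^*$-algebraic entropy, and a density argument from [GW].
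* **Entropy and combinatorial dimension.** Mendelson and Vershynin [MV, Theorem 3.1] prove the real case of the extraction statement. They pass to a subset that is separated in many coordinates, count the cubes embedded in it, and compare the count with a binomial sum. Rudelson and Vershynin [RV] obtain sharper bounds using separating trees.
* **Independence.** Positive entropy yields independence sets of positive density [HY, KL07], and these yield $\ell_1$ by the argument of Rosenthal and Dor [R, D]. The combinatorial proof [KL07, Lemma 3.3] uses an iteration with tuned parameters to produce exponentially many shattered sets, followed by Stirling's formula. See [LL] for recent developments.
* **Partial concept classes.** The short halving argument of [AHHM] gives sup-norm covering bounds [AMMSW]. It also counts shattered sets. Its stated bounds lose powers of $\log n$, so sharper binomial estimates are needed to reach a fixed proportion.

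The difficulty in all these routes is that $\lambda$ may be arbitrarily small, so that a loss of $C^n$ with a fixed $C>1$ is fatal.

**The new point is that this difficulty can be removed at the outset.** Convexity lets us square the number of separated functionals by passing to a smaller scale (Lemma 1). Hence we may take $\lambda$ as large as we like, and a crude count suffices (Lemma 2). We do not count shattered sets, estimate binomial sums, select random coordinates, or use entropy pairs. The squaring also proves (2)⇒(3) directly, which in [KL05] needs a separate argument passing through (4).

The individual ingredients have precedents.

* Raising entropy by convex combinations goes back to Bauer and Sigmund [BS]. A doubling argument of this kind is used for a zero-or-infinity law in [W]. To my knowledge it has not been used to simplify the extraction of $\ell_1$.
* Lemma 2 is a wasteful form of the Sauer–Shelah recursion [Sa, Sh], in Natarajan's many-valued version [N].
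* The choice of signs in Lemma 3 is the Rosenthal–Dor argument.
* Lemma 4 is Hoeffding's inequality with a union bound.
* The density fact behind (4)⇒(5) is known [GW, FKKL].

All of these are proved below. Apart from the definitions, including the standard description of entropy by separated sets, we use only compactness, Markov's inequality and Fekete's lemma on subadditive sequences.

## 3. Four finite lemmas

For finite $F\subset X$ put $p_F(f)=\max_{x\in F}|f(x)|$. A set $E\subset B$ is *$(F,\varepsilon)$-separated* if $p_F(f-g)\ge\varepsilon$ for all distinct $f,g\in E$. Let $N_Z(F,\varepsilon)$ be the largest size of such a subset of $Z$, and write $N=N_B$. These numbers are finite. A separated set $E\subset Z$ of largest size is a *net*: for every $f\in Z$ there is $g\in E$ with $p_F(f-g)<\varepsilon$.

Call $(x_j)_{j\in I}$ a *$\delta$-$\ell_1$ family* if
$$\Big\|\sum c_jx_j\Big\|\ge\delta\sum|c_j|$$
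for all finitely supported complex sequences $(c_j)_{j\in I}$. For unit vectors this is the same as being $\delta^{-1}$-equivalent to the $\ell_1$ basis.

Throughout this section, $x_1,\dots,x_n\in X$ have norm at most $1$, $F=\{x_1,\dots,x_n\}$, and $0<\varepsilon\le1$.

**Lemma 1 (squaring).** $N(F,\varepsilon^2/8)\ge N(F,\varepsilon)^2$.

*Proof.* Let $E\subset B$ be $(F,\varepsilon)$-separated, and consider the functionals
$$\tfrac12 f+\tfrac\varepsilon8\,g\in B,\qquad (f,g)\in E\times E .$$
Two with different $f$ are at $p_F$-distance at least $\varepsilon/2-2\varepsilon/8\ge\varepsilon^2/8$. Two with the same $f$ and different $g$ are at distance at least $\varepsilon^2/8$. ∎

Let $\Sigma$ be a set of $M\ge1$ Gaussian integers. Call a pair $\{a,b\}\subset\Sigma$ *far* if $|a-b|\ge8$. Say that $W\subset\Sigma^n$ *shatters* $I\subset\{1,\dots,n\}$ if the projection of $W$ to $\Sigma^I$ contains a product $\prod_{j\in I}\{a_j,b_j\}$ of far pairs. In particular, $W$ shatters $\emptyset$ exactly when $W\neq\emptyset$.

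**Lemma 2 (a crude count).** *Let $k$ be an integer. If $W\subset\Sigma^n$ shatters no set of more than $k$ elements, then $|W|\le65^nM^{3k}$.*

*Proof.* We use induction on $n$. We may assume $W\ne\emptyset$. Then $k\ge0$, and the case $n=0$ is clear. For $n\geq 1$ put
$$W_a=\{w\in\Sigma^{n-1}:(w,a)\in W\}.$$
Among any $65$ Gaussian integers, two are congruent modulo $8$ and hence far. So a word $w\in\Sigma^{n-1}$ with more than $64$ extensions in $W$ lies in $W_a\cap W_b$ for some far pair. No word has more than $M$ extensions. Therefore
$$|W|\le64\,\Big|\bigcup_aW_a\Big|+M\sum_{\{a,b\}\text{ far}}|W_a\cap W_b| .$$
If $\bigcup_aW_a$ shatters $I$, then so does $W$. If $\{a,b\}$ is far and $W_a\cap W_b$ shatters $I$, then $W$ shatters $I\cup\{n\}$. The induction hypothesis now gives
$$|W|\le64\cdot65^{n-1}M^{3k}+M\cdot M^2\cdot65^{n-1}M^{3(k-1)}=65^nM^{3k}.\qquad∎$$

**Lemma 3 (extracting $\ell_1$).** *There is $I\subset\{1,\dots,n\}$ such that $(x_j)_{j\in I}$ is an $\varepsilon$-$\ell_1$ family and*
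$$N(F,2\varepsilon)\le65^n\,(5/\varepsilon)^{6|I|}.$$

*Proof.* For $f\in B$ choose Gaussian integers $w_j(f)$ with
$$|w_j(f)-f(x_j)/\varepsilon|<1\qquad(1\le j\le n).$$
They lie in a fixed set $\Sigma$ of size $M\le(2/\varepsilon+3)^2\le(5/\varepsilon)^2$. Let $W=\{w(f):f\in B\}\subset\Sigma^n$. Functionals with the same word are at distance less than $2\varepsilon$, so $N(F,2\varepsilon)\le|W|$. Let $I$ be a largest set shattered by $W$, with far pairs $\{a_j,b_j\}$. Lemma 2 gives the stated bound.

Now let $y=\sum_{j\in I}c_jx_j$, and put $s=\sum_{j\in I}|c_j|$ and $z_j=c_j(a_j-b_j)$. Given signs $\sigma_j=\pm1$, shattering provides $f,g\in B$ with $w_j(f)-w_j(g)=\sigma_j(a_j-b_j)$ for all $j\in I$. Hence
$$\Big|\sum_{j\in I}\sigma_jz_j\Big|\le\frac{|f(y)-g(y)|}{\varepsilon}+2s\le\frac{2\|y\|}\varepsilon+2s .$$
Take for $\sigma_j$ first the sign of $\operatorname{Re}z_j$, then the sign of $\operatorname{Im}z_j$, and add the two estimates:
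$$8s\le\sum|z_j|\le\sum|\operatorname{Re}z_j|+\sum|\operatorname{Im}z_j|\le\frac{4\|y\|}\varepsilon+4s .$$
Thus $\|y\|\ge\varepsilon s$. ∎

The last lemma serves the converse implications.

**Lemma 4 (norming sets are large).** *Let $E\subset B$ be finite and $\beta>0$. Suppose that $\max_{f\in E}|f(\sum_{j=1}^n\sigma_jx_j)|\ge\beta n$ for every $\sigma\in\{\pm1\}^n$. Then $|E|\ge\frac14e^{\beta^2n/4}$.*

*Proof.* Choose $\sigma$ uniformly at random and put $t=\beta/\sqrt2$. For real numbers $r_j$ with $|r_j|\le1$, Markov's inequality and $\cosh u\le e^{u^2/2}$ give
$$\mathbb P\Big(\sum\sigma_jr_j\ge tn\Big)\le e^{-t^2n}\prod_j\cosh(tr_j)\le e^{-t^2n/2}=e^{-\beta^2n/4}.$$
Apply this to the $4|E|$ sequences $\pm(\operatorname{Re}f(x_j))_j$ and $\pm(\operatorname{Im}f(x_j))_j$ with $f\in E$. By hypothesis at least one of these events always occurs, so $1\le4|E|e^{-\beta^2n/4}$. ∎

## 4. Proof of the theorem

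For finite $\Omega\subset X$ put
$$h_Z(\Omega)=\sup_{\varepsilon>0}\ \limsup_{n\to\infty}\frac1n\log N_Z(\Omega_n,\varepsilon),\qquad h=h_B .$$
If $\Delta$ is total (for example, $\Delta=X$), the seminorms $p_\Omega$ with $\Omega\subset\Delta$ finite generate the topology of the compact space $B$, and hence its unique uniformity. The description of entropy by separated sets therefore reads
$$h_{\rm top}(T)=\sup_{\Omega\subset\Delta}h(\Omega),\qquad h_{\rm top}(T|_Z)=\sup_{\Omega\subset\Delta}h_Z(\Omega).$$

The implications (3)⇒(2) and (6)⇒(2) are trivial. Multiplying $x$ by a nonzero scalar affects neither $h(\{x\})$ nor conditions (4) and (5), so we may normalize $\|x\|=1$ when using them.

### (2)⇒(3) and (4), with $x\in\Delta$

For each $x\in\Omega$ choose a largest $(\{x\}_n,\varepsilon)$-separated set, and assign to each $f\in B$ a point of this net at distance less than $\varepsilon$. Two functionals with the same assignments for all $x\in\Omega$ are at $p_{\Omega_n}$-distance less than $2\varepsilon$. Thus
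$$N(\Omega_n,2\varepsilon)\le\prod_{x\in\Omega}N(\{x\}_n,\varepsilon),\qquad\text{and so}\qquad h(\Omega)\le\sum_{x\in\Omega}h(\{x\}).$$
By (2), some $x\in\Delta$ has $h(\{x\})>0$. It is nonzero, and we normalize it.

Lemma 1 gives $h(\{x\})\ge2h(\{x\})$. Hence $h(\{x\})=\infty$, which proves (3).

In particular, there is $\varepsilon\in(0,1]$ such that $N(\{x\}_n,2\varepsilon)\ge(65e)^n$ for infinitely many $n$. For each such $n$, Lemma 3 gives $I_n\subset[0,n)$ such that $(\alpha^jx)_{j\in I_n}$ is an $\varepsilon$-$\ell_1$ family and
$$|I_n|\ge\frac{n}{6\log(5/\varepsilon)} .$$
This proves (4).

### (4)⇔(5), with the same $x$

Since $\alpha$ is an isometry, translating the index set preserves $K$-equivalence. So (5) implies (4), by translating $I\cap[-n,n]$ into $[0,2n+1)$.

Assume (4), with $\|x\|=1$. Call $I\subset\mathbb Z$ *good* if $(\alpha^jx)_{j\in I}$ is a $K^{-1}$-$\ell_1$ family. Translates of good sets are good, and a set is good if and only if all its finite subsets are. Let $a_n$ be the largest size of a good subset of $[0,n)$. Then $a_{m+n}\le a_m+a_n$, so $a_n/n$ converges to some $\rho\ge d$.

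We claim that for every $m\geq 1$ there is a good set $I$ with
$$|I\cap[0,k)|\ge\rho k\qquad(1\le k\le m).$$
Suppose this fails for some $m$. Let $\rho'\ge0$ be the largest fraction strictly below $\rho$ with denominator at most $m$, and let $I$ be any good set. By translation invariance, every integer is the left end of an interval of some length $k\in\{1,\dots,m\}$ that contains at most $\rho'k$ points of $I$. Lay such intervals end to end, starting at $0$, until they cover $[0,n)$. This gives $a_n\le\rho'(n+m)$ for all $n$, contradicting $a_n/n\to\rho$.

By compactness of $\{0,1\}^{\mathbb N}$, there is therefore a good set $I$ of nonnegative integers with
$$\rho k\le|I\cap[0,k)|\le a_k\qquad\text{for all }k\geq 1.$$
Its density in $\mathbb Z$ exists and equals $\rho/2>0$. This proves (5).

### (4)⇒(1) and (6)

Let $\|x\|=1$ and $\delta=1/K$, and take $n$ and $I_n$ as in (4). Every signed sum $y=\sum_{j\in I_n}\pm\alpha^jx$ satisfies $\|y\|\ge\delta|I_n|$.

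For (1), let $\phi$ and $\psi$ realize $m=\operatorname{rc}(\{x\}_n,\delta/2)$. For every signed sum,
$$\|\phi y\|_\infty\ge\|\psi\phi y\|\ge\|y\|-\tfrac\delta2|I_n|\ge\tfrac\delta2|I_n| .$$
The $m$ coordinates of $\phi$ belong to $B$, so Lemma 4 gives $m\ge\frac14e^{\delta^2dn/16}$. This holds for infinitely many $n$, which proves (1).

For (6), the hypothesis on $Z$ gives $\theta>0$ with $\sup_{f\in Z}|f(v)|\ge\theta\|v\|$ for all $v\in X$. Let $E$ be a largest $(\{x\}_n,\theta\delta/2)$-separated subset of $Z$. Since $E$ is a net, every signed sum satisfies
$$\max_{f\in E}|f(y)|\ge\theta\|y\|-\tfrac{\theta\delta}2|I_n|\ge\tfrac{\theta\delta}2|I_n| .$$
Lemma 4 gives $|E|\ge\frac14e^{\theta^2\delta^2dn/16}$ for infinitely many $n$, which proves (6).

### (1)⇒(2)

It suffices to show that $\operatorname{rc}(F,2\varepsilon)\le N(F,\varepsilon)$ for every finite $F\subset X$ and $\varepsilon>0$, since then $\operatorname{hc}(\alpha)\le h_{\rm top}(T)$.

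Take any contractions $\phi_0=(f_1,\dots,f_m):X\to\ell_\infty^m$ and $\psi_0:\ell_\infty^m\to Y$ with $\|\psi_0\phi_0x-\iota x\|<\varepsilon$ on $F$. Let $E\subset B$ be a largest $(F,\varepsilon)$-separated set, and choose $g_1,\dots,g_m\in E$ with $p_F(f_k-g_k)<\varepsilon$. Define contractions $\phi:X\to\ell_\infty^E$ and $\psi:\ell_\infty^E\to Y$ by
$$\phi x=(g(x))_{g\in E},\qquad\psi u=\psi_0(u_{g_1},\dots,u_{g_m}).$$
For $x\in F$ we have $\|\psi\phi x-\psi_0\phi_0x\|<\varepsilon$, and so $\|\psi\phi x-\iota x\|<2\varepsilon$. This completes the proof of the theorem. ∎

## 5. Remarks

**Real scalars.** The same proof works without change for real Banach spaces.

**The finite extraction statement.** Lemmas 1–3 also prove, in dual form, the result that [KL05] imports from Pajor. In the setting of Section 3, suppose that $N(F,\varepsilon)\ge e^{\lambda n}$ with $\lambda>0$. Choose an integer $k\ge0$ with $2^k\lambda\ge6$, and put $\delta=4(\varepsilon/8)^{2^k}$. Applying Lemma 1 $k$ times gives $N(F,2\delta)\ge e^{6n}\ge(65e)^n$. By Lemma 3, at least $n/(6\log(5/\delta))$ of the vectors form a $\delta$-$\ell_1$ family.

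This $\delta$ is exponentially small in $1/\lambda$, which is much worse than the bounds of [MV, RV] in the real case. That is the cost of the simplification. It does not affect the theorem, which makes no claim about the size of the constants.
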